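\documentclass[a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}

\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\om}{\omega}
\newcommand*{\uo}{\underline\omega}
\newcommand*{\ut}{\underline\theta}
\newcommand*{\be}{\beta}
\newcommand*{\de}{\delta}
\newcommand*{\te}{\theta}
\newcommand*{\tl}{\theta_{\mathrm{left}}}
\newcommand*{\tr}{\theta_{\mathrm{right}}}
\newcommand*{\vp}{\varphi}
\newcommand*{\e}[1]{\mathrm{e}^{#1}}
\newcommand*{\Ev}{\mathbf{E}}
\newcommand*{\Ld}{L^{\mathrm{(d.t.)}}}

\begin{document}

\title{Product shocks in the bricklayers' model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seen from a second class particle, the exponential bricklayers' model has stationary shock measures of product form. Bal\'azs found these measures, and showed that no other product of equilibrium marginals is stationary in this frame for any bricklayers' model with non-constant rates. We give a short proof of both statements. Stationarity is read off from one integration by parts formula. For the converse we apply the same formula to functions of one or two sites, chosen so that the sign of every term is known. The argument needs no density of a shifted measure and no identity for the partition function.
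\end{abstract}

\bigskip
\noindent{\bf Key-words:} bricklayers' model; second class particle; product shock measure.

\section*{Introduction}

On the Euler scale, the density of an asymmetric conservative particle system is expected to obey an equation
\[
\frac{\partial u}{\partial t}+\frac{\partial J(u)}{\partial x}=0,
\]
whose solutions can form shocks. On the lattice a shock is located by a second class particle, also called a defect tracer, and its shape is described by a measure which is stationary in the frame of this particle. Occasionally this is a product measure. Derrida, Lebowitz and Speer \cite{dls} observed this for asymmetric exclusion at special pairs of densities. Bal\'azs \cite{valak} considered bricklayers' models, and products of their equilibrium marginals with an arbitrary parameter at each site. His theorem says that, for non-constant rates, such a product is stationary exactly when the rates are exponential and the parameters make a single step of the right size at the tracer.

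The proof in \cite{valak} moves the whole generator from the test function onto the measure, and examines the resulting density. A jump of the tracer shifts the entire configuration, so this density contains infinite products of ratios of marginals. These require care, since for general parameters the shifted measure can be singular with respect to the original one. One must then exclude cancellations between terms which depend on several coordinates, and finally evaluate a ratio of partition functions.

Later work showed that these shocks perform random walks, first without the tracer \cite{sokvalak} and then with it \cite{rwshscp}. The result of Bal\'azs, Farkas, Kov\'acs and R\'akos \cite{rwshscp} implies the ``if'' part of the theorem, and is again proved by computing with ratios of marginals. Their method was used in \cite{qzrp} to classify the zero range processes with such shocks, a step profile being assumed from the start, and in \cite{semi} to add boundaries.

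This note proves the full theorem while leaving the shifts inside the test function. For the ``if'' part, two coefficients vanish and two shifted configurations have the original law. For the ``only if'' part, a comparison of signs makes the parameters constant on each side of the tracer, a vanishing variance makes the rates exponential, and one more comparison of signs fixes the size of the step.

The one-site identities \eqref{eq:one} and \eqref{eq:shift} below are standard, see \cite{valak,sokvalak,rwshscp}. The part of formula \eqref{eq:main} which does not involve the tracer is also known in substance. For exponential rates it is the evolution equation of \cite{sokvalak}, and it is the analogue of van Tol's single-site decomposition for generalized zero range processes \cite{tol}. We derive all of these here. What we add is the treatment of the tracer terms and the choice of test functions.

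\medskip
\noindent Section \ref{sc:model} recalls the model and its product measures.

\noindent Section \ref{sc:dt} gives the generator seen from the tracer and computes its mean.

\noindent Section \ref{sc:main} states and proves the theorem.

\section{The bricklayers' model}\label{sc:model}

\subsection{The generator}

A configuration $\uo=(\om_i)_{i\in\Zb}\in\Zb^{\Zb}$ lists the negative height gradients of a wall which has a column of bricks over each edge of $\Zb$. Write $\de_i$ for the configuration equal to one at $i$ and zero elsewhere. A brick laid over the edge $(i,\,i+1)$ changes $\uo$ to $\uo-\de_i+\de_{i+1}$, and the generator acts on bounded cylinder functions by
\[
(L\vp)(\uo)=\sum_{i\in\Zb}\bigl[r(\om_i)+r(-\om_{i+1})\bigr]\bigl[\vp(\uo-\de_i+\de_{i+1})-\vp(\uo)\bigr].
\]
The rate function $r:\Zb\to(0,\,\infty)$ is non-decreasing and satisfies
\begin{equation}
r(z)\,r(1-z)=1\qquad(z\in\Zb).\label{eq:r}
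\end{equation}
We assume throughout that $r$ is not constant. The \emph{exponential bricklayers' (EBL) model} with parameter $\be>0$ has $r(z)=\e{\be(z-1/2)}$.

\subsection{Product measures}

Put $r(m)!:=r(1)\cdots r(m)$ for $m\ge1$ and $r(0)!:=1$. For $|\te|<\bar\te:=\lim_{m\to\infty}\log r(m)\in(0,\,\infty]$, the equilibrium marginal is the probability distribution
\[
\mu^{(\te)}(z):=\frac1{Z(\te)}\cdot\frac{\e{\te z}}{r(|z|)!}\qquad(z\in\Zb).
\]
It gives positive mass to every integer. By \eqref{eq:r} we have $r(|z|)!=r(\pm z)\cdot r(|z\mp1|)!$ for all $z\in\Zb$, so
\begin{equation}
r(\pm z)\,\mu^{(\te)}(z)=\e{\pm\te}\,\mu^{(\te)}(z\mp1).\label{eq:one}
\end{equation}

Let $\ut=(\te_i)_{i\in\Zb}$ be any sequence in $(-\bar\te,\,\bar\te)$, and let $\Ev$ denote expectation under $\mu^{(\ut)}:=\bigotimes_{i\in\Zb}\mu^{(\te_i)}$. Summing \eqref{eq:one} against a bounded cylinder function $\psi$ gives the integration by parts rule
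\begin{equation}
\Ev\bigl[r(\pm\om_i)\,\psi(\uo)\bigr]=\e{\pm\te_i}\,\Ev\,\psi(\uo\pm\de_i).\label{eq:ibp}
\end{equation}
In particular, $r(\pm\om_i)$ is integrable.

In the EBL model $\bar\te=\infty$, and \eqref{eq:one} shows that the distribution $z\mapsto\mu^{(\te)}(z\mp1)$ is proportional to $\e{\pm\be z}\mu^{(\te)}(z)$. In this model, therefore,
\begin{equation}
\om_i\pm1\ \text{ has law }\ \mu^{(\te_i\pm\be)}.\label{eq:shift}
\end{equation}

\section{The defect tracer}\label{sc:dt}

\subsection{The generator in the moving frame}

Take two walls $\uo$ and $\uo+\de_0$, and couple them so that they lay bricks together whenever possible. The site where they differ is the defect tracer. It steps to the right when only the second wall grows over $(0,\,1)$, and to the left when only the first wall grows over $(-1,\,0)$. These steps have rates $p(\om_0)$ and $q(\om_0)$, where
\[
p(z):=r(z+1)-r(z),\qquad q(z):=r(-z)-r(-z-1).
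\]
Let $(\tau_m\uo)_i:=\om_{i-m}$ and $\uo':=\uo-\de_{-1}+\de_0$. Seen from the tracer, the first wall has generator
\begin{equation}
\begin{split}
(\Ld\vp)(\uo)=(L\vp)(\uo)&+p(\om_0)\bigl[\vp(\tau_{-1}\uo)-\vp(\uo)\bigr]\\
&+q(\om_0)\bigl[\vp(\tau_1\uo')-\vp(\uo')\bigr].
\end{split}\label{eq:gen}
\end{equation}
This is the generator of \cite{valak} with its terms regrouped: the last term turns the move $\uo\to\uo'$ of $L$ into $\uo\to\tau_1\uo'$ at rate $q(\om_0)$, which leaves rate $r(\om_{-1})+r(-\om_0-1)$ for the unshifted move.

As in \cite{valak}, we call $\mu^{(\ut)}$ \emph{stationary for} $\Ld$ if, for every bounded cylinder function $\vp$, the mean $\Ev\,\Ld\vp$ exists and is zero. The construction of the dynamics, for which see \cite{exists}, plays no role below.

\subsection{The mean of the generator}

The left steps are best described by the function
\[
k(z):=1-r(z)\,r(-z)=1-\frac{r(z)}{r(z+1)}.
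\]
The first expression shows that $k$ is \emph{even}, and the second that $0\le k<1$. By \eqref{eq:r} we also have $q(z)=r(-z)\,k(z+1)$. Using \eqref{eq:ibp}, the mean jump rates of the tracer are
\[
P:=\Ev\,p(\om_0),\qquad Q:=\Ev\,q(\om_0)=\e{-\te_0}\,\Ev\,k(\om_0).
\]
Both are strictly positive, as $r$ is not constant.

In the EBL model $P$ is finite, since $p=(\e\be-1)\,r$. It is also finite whenever $\mu^{(\ut)}$ is stationary. Indeed, all other rates in \eqref{eq:gen} are integrable, so the term with $p$ must be integrable too. For $\vp=\mathbf1\{\om_1=0\}$ its absolute value is $p(\om_0)$ times the indicator of an independent event of positive probability.

\begin{pr}
If $P<\infty$ and $\vp$ is a bounded cylinder function with $\Ev\,\vp=0$, then
\begin{equation}
\begin{split}
\Ev\,\Ld\vp={}&\sum_{j\in\Zb}\bigl(\e{\te_{j-1}}-\e{\te_j}\bigr)\,\Ev\,\vp(\uo+\de_j)\\
&+\sum_{j\in\Zb}\bigl(\e{-\te_{j+1}}-\e{-\te_j}\bigr)\,\Ev\,\vp(\uo-\de_j)\\
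&+\Ev\Bigl\{p(\om_0)\bigl[\vp(\tau_{-1}\uo)-\vp(\uo)\bigr]\Bigr\}\\
&+\e{-\te_0}\,\Ev\Bigl\{k(\om_0)\bigl[\vp(\tau_1(\uo-\de_{-1}))-\vp(\uo-\de_{-1})\bigr]\Bigr\}.
\end{split}\label{eq:main}
\end{equation}
Only the sites $j$ on which $\vp$ depends contribute to the two sums.
\end{pr}

\begin{proof}
By \eqref{eq:ibp}, the $i$-th term of $L\vp$ has mean
\[
\e{\te_i}\,\Ev\bigl[\vp(\uo+\de_{i+1})-\vp(\uo+\de_i)\bigr]+\e{-\te_{i+1}}\,\Ev\bigl[\vp(\uo-\de_i)-\vp(\uo-\de_{i+1})\bigr].
\]
If $\vp$ does not depend on $\om_j$, then $\Ev\,\vp(\uo\pm\de_j)=\Ev\,\vp=0$. So we may sum over $i$ and collect terms, which gives the two sums. The third line is taken directly from \eqref{eq:gen}. The fourth is \eqref{eq:ibp} applied to the last term of \eqref{eq:gen}, with $q(\om_0)=r(-\om_0)\,k(\om_0+1)$.
\end{proof}

\section{Stationary product measures in the frame of the tracer}\label{sc:main}

We need test functions which compare two parameters. Since $r$ is non-decreasing and not constant, we can fix $n\ge1$ with $r(n)>r(-n)$. Define
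\[
f_i(z):=\frac{\mathbf1\{z=n\}-\mathbf1\{z=-n\}}{\mu^{(\te_i)}(z)}.
\]
The definition of $\mu^{(\te)}$ and \eqref{eq:one} give
\[
\Ev f_i(\om_j)=\frac{2Z(\te_i)}{Z(\te_j)}\sinh\bigl(n(\te_j-\te_i)\bigr),\qquad
\Ev f_i(\om_i\pm1)=\pm\e{\mp\te_i}\bigl[r(n)-r(-n)\bigr].
\]
We only use the signs of these quantities, zero counting as a sign of its own:
\begin{equation}
\Ev f_i(\om_j)\text{ has the sign of }\te_j-\te_i,\qquad\Ev f_i(\om_i-1)<0<\Ev f_i(\om_i+1).\label{eq:sign}
\end{equation}
In particular, $\Ev f_i(\om_i)=0$.

\begin{tm}[Bal\'azs \cite{valak}]
Consider a bricklayers' model with non-constant $r$, and any sequence $\ut$ in $(-\bar\te,\,\bar\te)$. Then $\mu^{(\ut)}$ is stationary for $\Ld$ if and only if the following three conditions hold:
\begin{itemize}
\item[\rm(a)] there are numbers $\tl$ and $\tr$ such that $\te_i=\tl$ for $i\le-1$ and $\te_i=\tr$ for $i\ge0$;
\item[\rm(b)] $r(z)=\e{\be(z-1/2)}$ for some $\be>0$;
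\item[\rm(c)] $\tr=\tl-\be$.
\end{itemize}
All $\be>0$ and all real values of $\tl$ are allowed.
\end{tm}

\begin{proof}
\emph{Step 1: stationarity implies} (a). Put $\vp=f_i(\om_i)$ in \eqref{eq:main}, where $i\ne-1,\,0$. By independence of the coordinates,
\begin{align*}
0={}&\Bigl[\bigl(\e{\te_{i-1}}-\e{\te_i}\bigr)\,\Ev f_i(\om_i+1)+Q_i\,\Ev f_i(\om_{i-1})\Bigr]\\
&+\Bigl[\bigl(\e{-\te_{i+1}}-\e{-\te_i}\bigr)\,\Ev f_i(\om_i-1)+P\,\Ev f_i(\om_{i+1})\Bigr].
\end{align*}
Here $Q_i=Q$ for $i\ne1$. For $i=1$ we have $Q_1=\e{-\te_0}k(n)\ge0$, because $k$ is even and hence $k(\om_0)f_1(\om_0)=k(n)f_1(\om_0)$. By \eqref{eq:sign}, the first bracket has the sign of $\te_{i-1}-\te_i$, and the second has the sign of $\te_{i+1}-\te_i$. Thus $\te_i-\te_{i-1}$ and $\te_{i+1}-\te_i$ have the same sign. It follows that on each of the half-lines $\{i\le-1\}$ and $\{i\ge0\}$ the sequence $\ut$ is either constant or strictly monotone.

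Next put $\vp=f_i(\om_i)\,f_{i+1}(\om_{i+1})$, with $i=-3$ for the left half-line and $i=2$ for the right one. Changing a single coordinate leaves one of the two independent factors with mean zero, so both sums in \eqref{eq:main} vanish. What remains is
\[
0=P\cdot\Ev f_i(\om_{i+1})\cdot\Ev f_{i+1}(\om_{i+2})+Q\cdot\Ev f_i(\om_{i-1})\cdot\Ev f_{i+1}(\om_i).
\]
If $\ut$ were strictly monotone on the half-line, both terms would be positive by \eqref{eq:sign}. This proves (a).

\medskip
\noindent\emph{Step 2: stationarity implies} (b). By (a), the variables $\om_0,\,\om_1,\,\om_2$ are i.i.d. For $\vp=k(\om_1)-\Ev\,k(\om_1)$ the first three lines of \eqref{eq:main} therefore vanish, and the fourth gives
\[
0=\Ev\bigl\{k(\om_0)\,[k(\om_0)-k(\om_1)]\bigr\}=\mathbf{Var}\,k(\om_0).
\]
Hence $k$ is constant on $\Zb$, that is, $r(z+1)/r(z)=\e\be$ for some constant $\be$. We have $\be>0$ since $r$ is non-decreasing and not constant, and $r(0)\,r(1)=1$ gives $r(0)=\e{-\be/2}$. This proves (b).

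\medskip
\noindent\emph{Step 3: given} (a) \emph{and} (b), \emph{stationarity is equivalent to} (c). Now $p=(\e\be-1)\,r$ and $k=1-\e{-\be}$, so
\[
P=\e{\tr+\be}-\e{\tr},\qquad Q=\e{-\tr}-\e{-\tr-\be}.
\]
Only $j=0$ contributes to the first sum in \eqref{eq:main}, and only $j=-1$ to the second. Applying \eqref{eq:ibp} to the third line, we obtain for $\Ev\,\vp=0$
\begin{equation}
\begin{split}
\Ev\,\Ld\vp={}&\bigl(\e{\tl}-\e{\tr+\be}\bigr)\,\Ev\,\vp(\uo+\de_0)\\
&+\bigl(\e{-\tr-\be}-\e{-\tl}\bigr)\,\Ev\,\vp(\uo-\de_{-1})\\
&+P\,\Ev\,\vp\bigl(\tau_{-1}(\uo+\de_0)\bigr)+Q\,\Ev\,\vp\bigl(\tau_1(\uo-\de_{-1})\bigr).
\end{split}\label{eq:ebl}
\end{equation}

Suppose that (c) holds. Then the first two coefficients are zero. By \eqref{eq:shift}, adding $\de_0$ moves the step of the parameters one site to the right, and subtracting $\de_{-1}$ moves it one site to the left. Thus $\tau_{-1}(\uo+\de_0)$ and $\tau_1(\uo-\de_{-1})$ both have law $\mu^{(\ut)}$, and the last two expectations equal $\Ev\,\vp=0$. Since $\Ld$ annihilates constants, $\mu^{(\ut)}$ is stationary.

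Conversely, suppose that $\mu^{(\ut)}$ is stationary, and put $\vp=f_0(\om_0)$ in \eqref{eq:ebl}. As $\Ev f_0(\om_0)=\Ev f_0(\om_1)=0$, we get
\[
0=\bigl(\e{\tl}-\e{\tr+\be}\bigr)\,\Ev f_0(\om_0+1)+Q\,\Ev f_0(\om_{-1}-1).
\]
By \eqref{eq:shift}, $\om_{-1}-1$ has law $\mu^{(\tl-\be)}$. So \eqref{eq:sign}, with $\tl-\be$ in place of $\te_j$, shows that both terms have the sign of $\tl-\be-\tr$. This number must be zero, which is (c).
\end{proof}

The ``only if'' part tested the generator only on functions of one site or of two neighboring sites. Among the measures $\mu^{(\ut)}$, stationarity is therefore already decided by such functions. In the stationary case the constants in \eqref{eq:ebl} become $P=\e{\tl}-\e{\tr}$ and $Q=\e{-\tr}-\e{-\tl}$, the jump rates of the random walking shock of \cite{sokvalak,rwshscp}.

\end{document}
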